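\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title[Sharp Hardy inequalities in Triebel--Lizorkin spaces]{A short proof of sharp Hardy inequalities in Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kijaczko's sharp Hardy inequality for weighted Triebel--Lizorkin seminorms on $\R^d$. The inequality is Minkowski's inequality on a group of similarities, and its sharpness follows from one pointwise bound, with no error terms. The method also gives the half-space theorem, whose statement needs two corrections.
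\end{abstract}
\maketitle

\section{Introduction}

A fractional Hardy inequality controls the size of a function near a singular set by an integral of its increments. For the Gagliardo seminorm of the Sobolev space $W^{s,p}(\Om)$, the best constants have long been known when this set is a point or the boundary of a half-space. Allowing different exponents in the two integrations leads to
$$
\int_{\Om}\left(\int_{\Om}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,dy\right)^{\frac qp}dx,
$$
the $q$-th power of a \emph{Triebel--Lizorkin seminorm}; see \cite{PS} for the associated spaces. Kijaczko \cite{K} determined the best Hardy constants for such seminorms, with power weights, when $1\le q\le p$. The purpose of this note is to prove his results more simply. Our only tools are changes of variables, Minkowski's inequality and the convergence theorems of integration theory.

\subsection{Weighted Hardy inequality on $\R^d$}
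The main result is \cite[Theorem 1]{K}. We state it without the hypothesis $\al+\frac{q\be}{p}>-d$, which we do not need. The surface measure of the unit sphere $\Sd$ is denoted by $\omega_{d-1}$.

\begin{thm}\label{thm1}
Suppose that $d\ge1$, $0<s<1$, $1\le q\le p<\infty$ and
\begin{equation}\label{A1}
-d<\al<sq-(1-\tfrac qp)d,\qquad -d<\be<sp.
\end{equation}
Put $\de=(d+\al+\frac{q\be}{p}-sq)/q$. Then
\begin{equation}\label{H1}
\int_{\R^d}\left(\int_{\R^d}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}|y|^{\be}\,dy\right)^{\frac qp}|x|^{\al}\,dx
\ge \mathcal C\int_{\R^d}\frac{|u(x)|^q}{|x|^{sq-\al-\frac{q\be}{p}}}\,dx
\end{equation}
for all $u\in C_c^1(\R^d)$ when $\de>0$, and for all $u\in C_c^1(\R^d\setminus\{0\})$ when $\de<0$. Here
\begin{equation}\label{C1}
\mathcal C=\left(\int_0^1t^{sp-1}\left(t^{-(\frac pq-1)d-\frac{p\al}{q}}+t^{-\be}\right)|1-t^{\de}|^p\,\Phi_{d,s,p}(t)\,dt\right)^{\frac qp}
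\end{equation}
with
$$
\Phi_{d,s,p}(t)=
\begin{cases}
\omega_{d-2}\displaystyle\int_{-1}^1\frac{(1-r^2)^{\frac{d-3}{2}}}{(1-2tr+t^2)^{\frac{d+sp}{2}}}\,dr,& d\ge2,\\[3mm]
(1-t)^{-1-sp}+(1+t)^{-1-sp},& d=1.
\end{cases}
$$
The constant $\mathcal C$ is finite and cannot be increased, even for $u\in C_c^\infty(\R^d\setminus\{0\})$.
\end{thm}

Without weights, the case $p=q=2$ goes back to Herbst \cite{H}, Beckner \cite{B1} and Yafaev \cite{Y}. Frank and Seiringer \cite{FS1} settled all $p=q\ge1$ by a ground-state representation, and Dyda and Kijaczko \cite{DK} added the weights. Beckner \cite{B2} reproved the inequalities of Frank and Seiringer by moving them to a group and using the triangle inequality.

The proof of \eqref{H1} in \cite{K} combines H\"older's inequality on spheres with Minkowski's integral inequality and the triangle inequality. Its longest part is sharpness. There the seminorm of a truncated power is split into seven integrals, some of which are estimated through a hypergeometric formula for $\Phi_{d,s,p}$, and the case $\de<0$ is reduced to $\de>0$ by inversion.

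More recently, Cao, Jin, Tang and Zhu \cite{CJTZ} showed that for $p<q$ the number \eqref{C1} is the best constant for some weights but not for others. They bound the best constant from above by finding the limit of the Hardy quotients of $|x|^{-\de}\zeta(T^{-1}\log|x|)$ as $T\to\infty$, where $\zeta$ is a cutoff. They also note that $\al+\frac{q\be}{p}>-d$ is superfluous for functions vanishing near the origin.

\subsection{Weighted Hardy inequality on a half-space}
Let $\R^d_+=\R^{d-1}\times(0,\infty)$. The following is a corrected form of \cite[Theorem 2]{K}.

\begin{thm}\label{thm2}
Suppose that $d\ge1$, $0<s<1$, $1\le q\le p<\infty$ and
\begin{equation}\label{A2}
-1<\al<sq-(1-\tfrac qp),\qquad -1<\be<sp.
\end{equation}
Put $\de=(1+\al+\frac{q\be}{p}-sq)/q$. Then
\begin{equation}\label{H2}
\int_{\R^d_+}\left(\int_{\R^d_+}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}y_d^{\be}\,dy\right)^{\frac qp}x_d^{\al}\,dx
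\ge \mathcal D\int_{\R^d_+}\frac{|u(x)|^q}{x_d^{sq-\al-\frac{q\be}{p}}}\,dx
\end{equation}
for all $u\in C_c^1(\overline{\R^d_+})$ when $\de>0$, and for all $u\in C_c^1(\R^d_+)$ when $\de<0$. Here
\begin{equation}\label{C2}
\mathcal D=\left(\frac{\pi^{\frac{d-1}{2}}\Gamma(\frac{1+sp}{2})}{\Gamma(\frac{d+sp}{2})}
\int_0^1t^{sp-1}\left(t^{1-\frac pq-\frac{p\al}{q}}+t^{-\be}\right)\frac{|1-t^{\de}|^p}{(1-t)^{1+sp}}\,dt\right)^{\frac qp}<\infty.
\end{equation}
If
\begin{equation}\label{far}
\al<sq-(1-\tfrac qp)d,
\end{equation}
then $\mathcal D$ cannot be increased, even for $u\in C_c^\infty(\R^d_+)$. If \eqref{far} fails, the left-hand side of \eqref{H2} is infinite for every admissible $u\not\equiv0$.
\end{thm}

For $p=q$ this is due to Bogdan and Dyda \cite{BD} ($p=2$, no weights), Frank and Seiringer \cite{FS2} (no weights), and Dyda and Kijaczko \cite{DK}. For $1<q<p$, another proof, based on the discrete Picone inequality of Brasco and Franzina \cite{BF}, is given in \cite[Theorem 9.2]{CJTZ}.

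The two corrections are as follows. First, the constant printed in \cite{K} has $t^{-\de}$ where \eqref{C2} has $t^{\de}$. This is a misprint, since the computation in \cite{K} leads to \eqref{C2}. Second, \cite{K} asserts sharpness without \eqref{far}. This condition follows from \eqref{A2} when $d=1$ or $p=q$, but not in general: take $d=q=2$, $p=4$, $s=\al=\frac34$ and $\be=0$. When it fails, \eqref{H2} holds with every constant, so sharpness is false. That the full dimension $d$ governs the finiteness of the seminorm was already observed in \cite{CJTZ}.

Our proof of the inequalities rests on the ideas of Beckner \cite{B2} and Kijaczko \cite{K} described above. We apply Minkowski's inequality on the whole group of similarities of the domain. This removes H\"older's inequality and the angular and tangential estimates, and treats both domains at once.

The main simplification concerns sharpness. We test with
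$$
w(x)=\frac{1}{|x|^{\de-\ep}+|x|^{\de+\ep}}.
$$
The ratio $w(y)/w(x)$ lies between two powers of $|y|/|x|$. As a result, the outer integrands in \eqref{H1} satisfy the reverse inequality \emph{at every point}, with almost the same constant. No asymptotic expansion is needed, and the sign of $\de$ plays no role. The auxiliary devices are known: perturbing a critical exponent is classical \cite[Chapter IX]{HLP}, truncation by composition is standard for nonlocal seminorms (see \cite{MM}), and almost critical powers times a fixed cutoff are used on the half-line in \cite{BBZ}.

\medskip
\noindent\textbf{Notation}. We write $x=(x',x_d)$ and $e=(0,\dots,0,1)$. The symbol $\lesssim$ denotes an inequality up to a factor that does not depend on the points $x,y,z$.

\section{Proofs}

Let $(\Om,\rho(x),k)$ stand for $(\R^d\setminus\{0\},|x|,d)$ in Theorem \ref{thm1} and for $(\R^d_+,x_d,1)$ in Theorem \ref{thm2}. Put
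$$
b=\be-p\de=sp-\tfrac pq(k+\al).
$$
Each of the assumptions \eqref{A1} and \eqref{A2} says exactly that $\be,b\in(-k,sp)$. Polar coordinates show that
\begin{equation}\label{int}
\int_\Om\frac{\rho(z)^a}{(1+|z|)^{d+c}}\,dz<\infty\quad\Longleftrightarrow\quad -k<a<c.
\end{equation}
On $\Om$ we use the measures
$$
d\mu(x)=\rho(x)^{q\de-k}\,dx,\qquad d\nu(z)=\frac{\rho(z)^\be}{|z-e|^{d+sp}}\,dz,
$$
and $\|\cdot\|$ without a subscript is the norm of $L^q(\mu)$. Finally, let
$$
Du(x)=\left(\rho(x)^{sp-\be}\int_\Om\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\rho(y)^\be\,dy\right)^{\frac1p},
\qquad \Lambda=\|1-\rho^{-\de}\|_{L^p(\nu)}.
$$
In both \eqref{H1} and \eqref{H2}, the left-hand side is $\|Du\|^q$ and the integral on the right is $\|u\|^q$. The two parts of the next lemma will give the inequalities and their sharpness, respectively.

\begin{lem}\label{lem}
\textup{(1)} If $u$ is continuous on $\Om$ and $\|u\|<\infty$, then $\|Du\|\ge\Lambda\|u\|$.

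\noindent\textup{(2)} Let $w_\ep=(\rho^{\de-\ep}+\rho^{\de+\ep})^{-1}$. Then $Dw_\ep\le\Lambda_\ep w_\ep$ everywhere in $\Om$, with constants $\Lambda_\ep$ such that $\Lambda_\ep\to\Lambda<\infty$ as $\ep\downarrow0$.
\end{lem}

\begin{proof}
On the whole space, let $G$ consist of the maps $gz=rRz$, where $r>0$ and $R\in O(d)$. On the half-space, let it consist of the maps $gz=rz+(h,0)$, where $r>0$ and $h\in\R^{d-1}$. Each $g\in G$ maps $\Om$ onto itself and multiplies both distances and $\rho$ by $r$. Every point of $\Om$ has the form $ge$, and the substitution $y=gz$ gives
\begin{equation}\label{D}
Du(ge)^p=\int_\Om|u(ge)-u(gz)|^p\,d\nu(z).
\end{equation}

(1) Equip $G$ with the measure $dm=\omega_{d-1}r^{q\de-1}\,dr\,dR$, where $dR$ is the Haar probability measure, or with $dm=r^{q\de-1}\,dr\,dh$, respectively. For $z\in\Om$ and Borel $f\ge0$,
\begin{equation}\label{m}
\int_Gf(gz)\,dm(g)=\rho(z)^{-q\de}\int_\Om f\,d\mu.
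\end{equation}
Indeed, integration in $R$ or $h$ produces $\int_{\Sd}f(r|z|\sigma)\,d\sigma$ or $\int_{\R^{d-1}}f(x',rz_d)\,dx'$, and it remains to rescale $r$.

By \eqref{m}, the function $g\mapsto u(gz)$ has norm $\rho(z)^{-\de}\|u\|$ in $L^q(m)$. Therefore
\begin{align*}
\|Du\|&=\Big\|\,\|u(ge)-u(gz)\|_{L^p(d\nu(z))}\Big\|_{L^q(dm(g))}\\
&\ge\Big\|\,\|u(ge)-u(gz)\|_{L^q(dm(g))}\Big\|_{L^p(d\nu(z))}
\ge\big\|1-\rho^{-\de}\big\|_{L^p(\nu)}\|u\|.
\end{align*}
The equality uses \eqref{D}, and \eqref{m} with $z=e$. The next step is Minkowski's integral inequality with exponent $p/q\ge1$, and the last is the reverse triangle inequality in $L^q(m)$.

(2) The number
$$
\frac{w_\ep(ge)}{w_\ep(gz)}=\frac{r^{-\ep}\rho(z)^{\de-\ep}+r^{\ep}\rho(z)^{\de+\ep}}{r^{-\ep}+r^{\ep}}
$$
is a weighted mean of two powers of $\rho(z)$, so it equals $\rho(z)^a$ for some $a\in[\de-\ep,\de+\ep]$. Hence \eqref{D} gives $Dw_\ep\le\Lambda_\ep w_\ep$, where
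$$
\Lambda_\ep=\|M_\ep\|_{L^p(\nu)},\qquad M_\ep=\max_{|a-\de|\le\ep}|1-\rho^{-a}|.
$$
As $\ep\downarrow0$, the functions $M_\ep$ decrease to $|1-\rho^{-\de}|$. By dominated convergence, it suffices to check that $\Lambda_\ep<\infty$ for small $\ep$. Near $e$, the density of $M_\ep^p\,d\nu$ is $\lesssim|z-e|^{p-d-sp}$, which is integrable because $s<1$. Away from $e$, it is
$$
\lesssim\big(\rho(z)^\be+\rho(z)^{b-p\ep}+\rho(z)^{b+p\ep}\big)(1+|z|)^{-d-sp},
$$
which is integrable by \eqref{int} as soon as $b\pm p\ep\in(-k,sp)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Every admissible $u$ has $\|u\|<\infty$, since $\mu$ is finite on compact subsets of $\Om$, and on all bounded sets when $\de>0$. Thus Lemma \ref{lem}(1) gives \eqref{H1} with the constant $\Lambda^q$.

For sharpness, suppose that $\lambda>0$ and $\|Du\|\ge\lambda\|u\|$ for all $u\in C_c^\infty(\Om)$. Choose $\theta_n\in C_c^\infty((0,\infty))$ with $|\theta_n'|\le1$ and $\theta_n(t)\to t$ for every $t>0$; for instance, mollify $(\min\{t-\frac2n,n-t\})_+$ at scale $\frac1n$. Let $0<\ep<|\de|$. As a function of $\rho$, $w_\ep$ is then a monotone bijection of $(0,\infty)$, so $\theta_n\circ w_\ep\in C_c^\infty(\Om)$. Also $D(\theta_n\circ w_\ep)\le Dw_\ep$, because $|\theta_n'|\le1$. Fatou's lemma and Lemma \ref{lem}(2) yield
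$$
\lambda\|w_\ep\|\le\liminf_{n\to\infty}\lambda\|\theta_n\circ w_\ep\|\le\|Dw_\ep\|\le\Lambda_\ep\|w_\ep\|.
$$
Since $\|w_\ep\|^q=\omega_{d-1}\int_0^\infty(r^{-\ep}+r^\ep)^{-q}\,\frac{dr}{r}$ is positive and finite, $\lambda\le\Lambda_\ep$. Letting $\ep\downarrow0$ gives $\lambda\le\Lambda$.

It remains to identify $\Lambda^q$ with \eqref{C1}. The image of $\nu$ under $\rho$ is $t^{k-1+\be}\Phi(t)\,dt$, where $\Phi(t)=\int_{\Sd}|e-t\sigma|^{-d-sp}\,d\sigma$. On $(0,1)$ this is $\Phi_{d,s,p}$, as one sees by integrating in the variable $\sigma_d$. From $|te-\sigma|=|e-t\sigma|$ we get $\Phi(1/t)=t^{k+sp}\Phi(t)$. Substituting $1/t$ for $t$ on $(1,\infty)$, we obtain
\begin{equation}\label{fold}
\Lambda^p=\int_0^\infty|1-t^{-\de}|^pt^{k-1+\be}\Phi(t)\,dt
=\int_0^1\big(t^{k-1+b}+t^{sp-1-\be}\big)|1-t^\de|^p\Phi(t)\,dt.
\end{equation}
As $k-1+b=sp-1-(\frac pq-1)k-\frac{p\al}{q}$, this says that $\Lambda^q=\mathcal C$.
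\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
As before, Lemma \ref{lem}(1) gives \eqref{H2} with the constant $\Lambda^q$. The image of $\nu$ under $\rho$ is now $t^\be\Phi(t)\,dt$, where, by the Beta integral,
$$
\Phi(t)=\int_{\R^{d-1}}\frac{dz'}{(|z'|^2+(1-t)^2)^{\frac{d+sp}{2}}}
=\frac{\pi^{\frac{d-1}{2}}\Gamma(\frac{1+sp}{2})}{\Gamma(\frac{d+sp}{2})}\,|1-t|^{-1-sp}
$$
(for $d=1$ there is no integration). Again $\Phi(1/t)=t^{k+sp}\Phi(t)$, so \eqref{fold} holds with $k=1$, and $\Lambda^q=\mathcal D$.

By \eqref{int}, condition \eqref{far} is equivalent to
\begin{equation}\label{tail}
\int_{\Om\cap\{|x|\ge2\}}|x|^{-(d+sp)\frac qp}\,x_d^\al\,dx<\infty.
\end{equation}
If $u\not\equiv0$ is admissible, then for large $|x|$ the inner integral in \eqref{H2} is at least a positive multiple of $|x|^{-d-sp}$. Hence $\|Du\|=\infty$ when \eqref{far} fails.

Now assume \eqref{far}, and suppose that $\lambda>0$ and $\|Du\|\ge\lambda\|u\|$ for all $u\in C_c^\infty(\Om)$. Fix $0\le\psi\in C_c^\infty(\R^d)$ supported in the unit ball, with $\psi(0)=1$. With $\theta_n$ and $\ep$ as above, let $u_n=\psi\cdot(\theta_n\circ w_\ep)\in C_c^\infty(\Om)$. Since $|\theta_n\circ w_\ep|\le w_\ep\le\rho^{-\de}$,
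$$
|u_n(x)-u_n(y)|\le\psi(x)|w_\ep(x)-w_\ep(y)|+y_d^{-\de}|\psi(x)-\psi(y)|.
$$
Fatou's lemma, the triangle inequalities in $L^p$ and $L^q$, and Lemma \ref{lem}(2) give
\begin{equation}\label{cut}
\lambda\|\psi w_\ep\|\le\liminf_{n\to\infty}\|Du_n\|\le\Lambda_\ep\|\psi w_\ep\|+K^{1/q},
\end{equation}
where
$$
K=\int_\Om I(x)^{\frac qp}x_d^\al\,dx,\qquad I(x)=\int_\Om\frac{|\psi(x)-\psi(y)|^p}{|x-y|^{d+sp}}\,y_d^b\,dy.
$$
The number $K$ does not depend on $\ep$, whereas
$$
\|\psi w_\ep\|^q=\int_\Om\frac{\psi(x)^q}{(x_d^{-\ep}+x_d^\ep)^q}\,\frac{dx}{x_d}
$$
is finite and increases to infinity as $\ep\downarrow0$. So \eqref{cut} implies $\lambda\le\Lambda$, provided that $K<\infty$.

For $|x|\ge2$ we have $I(x)\lesssim|x|^{-d-sp}$, because $b>-1$. This part of $K$ is finite by \eqref{tail}. For $|x|<2$, fix $0<\kappa<\min\{p,sp-b\}$ and substitute $y=x_dz+(x',0)$. As $\psi$ is bounded and Lipschitz,
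$$
|\psi(x)-\psi(y)|^p\lesssim\min\{|x-y|^p,|x-y|^\kappa\}\lesssim x_d^\kappa\min\{|z-e|^p,|z-e|^\kappa\},
$$
and therefore
$$
I(x)\lesssim x_d^{\kappa+b-sp}\int_\Om\frac{\min\{|z-e|^p,|z-e|^\kappa\}}{|z-e|^{d+sp}}\,z_d^b\,dz.
$$
The last integral converges near $e$ because $s<1$, and elsewhere by \eqref{int}, because $-1<b<sp-\kappa$. Since $\frac qp(b-sp)+\al=-1$, we get $I(x)^{q/p}x_d^\al\lesssim x_d^{q\kappa/p-1}$, which is integrable over $\Om\cap\{|x|<2\}$. Thus $K<\infty$.
\end{proof}

\end{document}
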